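\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\NP}{{\sf NP}}
\newcommand{\W}{{\sf W}}
\newcommand{\XNLP}{{\sf XNLP}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Chromatic Number of Graphs without Asteroidal Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chromatic number of a graph is the least number of independent sets that cover its vertices. We show that computing it is \NP-hard on AT-free graphs, which answers a question raised by Broersma, Kloks, Kratsch, and M\"uller in 1997. The problem remains hard on AT-free graphs that have chordality at most~$4$ and are covered by three cliques, but it reduces to maximum matching under a natural non-degeneracy condition. We also take the number $k$ of colors as a parameter. We show that coloring AT-free graphs is then \W[2]-hard and \XNLP-hard, and that it cannot be done in $f(k)\,n^{o(k)}$ time unless the Exponential Time Hypothesis fails. Under this hypothesis, the $n^{O(k)}$-time algorithm of Kratsch and M\"uller is therefore optimal up to the constant in the exponent.
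\end{abstract}

\section{Introduction}
\label{sec:intro}

The chromatic number $\chi(G)$ of a graph $G$ is the least integer $k$ for which $V(G)$ can be partitioned into $k$ independent sets. The {\sc Coloring} problem asks, for an $n$-vertex graph $G$ and an integer $k$, whether $\chi(G)\leq k$. It is \NP-complete in general~\cite{GareyJ79}, and much work has gone into finding the graph classes on which it is tractable. Two classical examples are cocomparability graphs and graphs with no three pairwise non-adjacent vertices. On both classes the problem is a matching problem in disguise; for the first one this is Fulkerson's proof of Dilworth's theorem~\cite{Fulkerson56}.

The two classes are contained in the class of AT-free graphs, that is, graphs without asteroidal triples. Such triples were introduced by Lekkerkerker and Boland~\cite{LekkerkerkerB62} to characterize interval graphs, and Corneil, Olariu, and Stewart~\cite{CorneilOS97} showed that excluding them imposes a linear structure on a graph. Broersma, Kloks, Kratsch, and M\"uller~\cite{BroersmaKKM99} proved in 1997 that {\sc Independent Set} is polynomial-time solvable on AT-free graphs, whereas {\sc Clique} and {\sc Partition into Cliques} are \NP-complete. They asked for the complexity of {\sc Coloring} on this class; see also the survey by Paulusma~\cite{Paulusma15}. Stacho~\cite{Stacho12} gave a polynomial-time algorithm for $k=3$. Kratsch and M\"uller~\cite{KratschM12} then gave an $O(n^{8k+2})$-time algorithm for every fixed $k$. To the best of our knowledge this is the strongest result on the question, and neither \NP-hardness nor fixed-parameter intractability has been established.

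Our results have parallels in the work of Golovach, Heggernes, van 't Hof, and Paul~\cite{GolovachHHP15} on a different partition problem, that of computing the Hadwiger number. For their algorithms, they use excluded induced subgraphs to restrict the shape of the parts of a solution, until what remains is a problem about matchings. For hardness on AT-free graphs, they cover the vertex set by two cliques, encode the input in the edges between the cliques, and force the shape of the parts by counting. Neither argument applies to {\sc Coloring} as it stands, because color classes can be arbitrarily large and a union of two cliques is easy to color. We carry out a reduction to matching as far as it goes, identify the configuration that stops it, and use this configuration to build hard instances covered by three cliques without creating an asteroidal triple.

\medskip

In this paper, we settle the question of Broersma et al. In Section~\ref{sec:main}, we first reduce {\sc Coloring} to maximum matching on AT-free graphs in which no two non-adjacent vertices cut off the same component. We then prove that without this condition the problem is \NP-complete and has no polynomial-time approximation scheme unless ${\sf P}=\NP$, even on AT-free graphs covered by three cliques. The problem also remains \NP-complete if we require in addition that the chordality is at most~$4$. The numbers three and four are best possible, since co-bipartite graphs and chordal graphs can be colored in polynomial time.

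In Section~\ref{sec:param}, we turn to instances with few colors. We prove that {\sc Coloring} on AT-free graphs is \W[2]-hard when parameterized by $k$. It is even \XNLP-hard, and hence \W[$t$]-hard for every $t$. The same reduction excludes a running time of $f(k)\,n^{o(k)}$ under the Exponential Time Hypothesis (ETH), so the linear dependence on $k$ in the exponent of Kratsch and M\"uller cannot be avoided.

\section{Preliminaries}
\label{sec:defs}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. For a vertex set $R$, the set $N(R)$ consists of the vertices outside $R$ that have a neighbor in $R$. We identify a component of a graph with its vertex set. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. Colorings are always proper. The \emph{chordality} of a graph is the maximum length of its induced cycles, or $0$ for a forest.

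For distinct non-adjacent vertices $x$ and $y$ of $G$, let $C(x,y)$ be the component of $G-N[x]$ that contains $y$. We say that $y$ \emph{separates} $x$ from $z$ if $x$ and $z$ lie in different components of $G-N[y]$. An \emph{asteroidal triple (AT)} is an independent set of three vertices, none of which separates the other two. A graph with no such set is \emph{AT-free}. Every induced cycle of length at least~$6$ contains an AT.

By an \emph{interval} we mean a non-empty set $[a,b]$ of consecutive integers. We use the standard fact that if every integer belongs to at most $c$ members of a family of intervals, then the family can be split into $c$ subfamilies of pairwise disjoint intervals. For parameterized complexity and the ETH we refer to~\cite{CyganFKLMPPS15}. For the class \XNLP\ we refer to Bodlaender et al.~\cite{BodlaenderGNS24}; hardness for this class is defined by parameterized reductions that use logarithmic space, and it implies \W[$t$]-hardness for all $t$.

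\medskip
\noindent
{\bf Partial Orders and Switches}.
Let $(P,\prec)$ be a finite strict partial order. A \emph{switch} is a triple $(p,x,q)$ with $p\prec x\prec q$ that satisfies the following conditions:
\begin{itemize}
\item[(i)] if $v\prec x$, then $v\preceq p$;
\item[(ii)] if $x\prec v$, then $q\preceq v$;
\item[(iii)] if $p\prec v\prec q$, then $v=x$.
\end{itemize}
We call $p$ the \emph{bottom} and $q$ the \emph{top} of the switch. A set ${\cal S}$ of switches is \emph{compatible} if no element is the bottom of one switch in ${\cal S}$ and the top of another. The graph $G(P,{\cal S})$ has vertex set $P$. Two distinct vertices are adjacent in it if they are incomparable, or if they are the bottom and the top of a switch in ${\cal S}$. The graphs $G(P,\emptyset)$ are the \emph{cocomparability} graphs.

In a coloring of $G(P,{\cal S})$, the middle vertex of a switch in ${\cal S}$ may share its color with the bottom or with the top, but not with both. This binary choice is the source of all our hardness results. The first lemma shows that it can be introduced without creating an AT.

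\begin{lemma}\label{lem:switch}
If ${\cal S}$ is a compatible set of switches of $P$, then $G(P,{\cal S})$ is AT-free.
\end{lemma}

\begin{proof}
Let $G=G(P,{\cal S})$. An independent set of size three is a chain $a\prec y\prec b$. We show that $y$ separates $a$ from $b$. Let $V^-=\{v\mid v\prec y\}$ and $V^+=\{v\mid y\prec v\}$. All vertices of $G-N[y]$ belong to $V^-\cup V^+$, so it suffices to show that $G[V^-\cup V^+]$ has no path from $a$ to $b$.

Suppose that such a path exists. It uses an edge $pq$ with $p\in V^-$ and $q\in V^+$. As $p\prec y\prec q$, this edge comes from a switch $(p,x,q)\in{\cal S}$, and $x=y$ by~(iii). By (i) and (ii), $p$ is the largest element of $V^-$ and $q$ is the smallest element of $V^+$. This determines $p$ and $q$, so $pq$ is the only edge between $V^-$ and $V^+$. Since $p$ is not the top of a switch in ${\cal S}$, it has no neighbor in $V^-$. Likewise, $q$ has no neighbor in $V^+$. Hence $\{p,q\}$ is a component of $G[V^-\cup V^+]$. It follows that $a=p$ and $b=q$, although $a$ and $b$ are non-adjacent.
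\end{proof}

Next we chain switches together. For $\ell\geq 3$, let $P_\ell$ be the union of the \emph{blocks}
$$B_1=\{x_1,q_1\},\qquad B_s=\{p_s,x_s,q_s\}\ \ (1<s<\ell),\qquad B_\ell=\{p_\ell,x_\ell\}.$$
The relation $\prec$ on $P_\ell$ consists of the following pairs:
\begin{itemize}
\item $p_s\prec x_s$, $x_s\prec q_s$ and $p_s\prec q_s$, for $1<s<\ell$;
\item $u\prec v$ for $u\in B_s$ and $v\in B_{s+1}$ such that $u=p_s$ or $v=q_{s+1}$;
\item $u\prec v$ for $u\in B_s$ and $v\in B_t$ such that $t\geq s+2$.
\end{itemize}
To see that this relation is transitive, let $a\prec b\prec c$. Only the case $a\in B_s$, $c\in B_{s+1}$ needs an argument. If $b\in B_s$, then $b\neq p_s$, so $c=q_{s+1}$. If $b\in B_{s+1}$, then $b\neq q_{s+1}$, so $a=p_s$. Either way $a\prec c$.

For $1<s<\ell$, the triple $(p_s,x_s,q_s)$ is a switch. Indeed, the elements below $x_s$ are $p_s$, $p_{s-1}$ (if it exists) and those of $B_1,\ldots,B_{s-2}$, which gives~(i). Condition (ii) is symmetric, and (iii) holds because an element between $p_s$ and $q_s$ must lie in $B_s$. These switches are compatible, and we call the resulting graph the \emph{strip} $S_\ell$. Its edges are $x_1q_1$, $p_\ell x_\ell$, the edges $p_sq_s$ for $1<s<\ell$, and the four edges between $\{x_s,q_s\}$ and $\{p_{s+1},x_{s+1}\}$ for $1\leq s<\ell$.

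The second lemma says that a strip needs a fourth color somewhere, and that we are free to choose the place.

\begin{lemma}\label{lem:strip}
The strip $S_\ell$ has the following properties:
\begin{itemize}
\item[a)] every coloring uses at least three colors on any three consecutive blocks;
\item[b)] every coloring uses at least four colors on some two consecutive blocks;
\item[c)] $S_\ell-q_t$ is $3$-colorable for every $t\in[1,\ell-1]$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), note that $B_{s-1}\cup B_s\cup B_{s+1}$ contains the $5$-cycle $x_sq_{s-1}p_sq_sp_{s+1}x_s$.

For b), let $s<\ell$ be the largest index for which $x_s$ and $q_s$ have different colors. It exists because $x_1q_1$ is an edge. If $s+1=\ell$, then $p_{s+1}$ and $x_{s+1}$ are adjacent. Otherwise $x_{s+1}$ has the color of $q_{s+1}$, which is adjacent to $p_{s+1}$. In both cases $p_{s+1}$ and $x_{s+1}$ have different colors. As $\{x_s,q_s\}$ is complete to $\{p_{s+1},x_{s+1}\}$, these four vertices have four colors.

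For c), we use the residues modulo $3$ as colors and set
$$\varphi(x_s)=s,\qquad
\varphi(p_s)=\begin{cases}s&\mbox{if }s\leq t,\\ s+1&\mbox{if }s>t,\end{cases}\qquad
\varphi(q_s)=\begin{cases}s+2&\mbox{if }s<t,\\ s&\mbox{if }s>t.\end{cases}$$
The edges of $S_\ell-q_t$ inside blocks are properly colored. Consider the edges between $B_s$ and $B_{s+1}$. If $s<t$, then their ends in $B_s$ have colors in $\{s,s+2\}$ and their ends in $B_{s+1}$ have color $s+1$. If $s\geq t$, then their ends in $B_s$ have color $s$ and their ends in $B_{s+1}$ have colors in $\{s+1,s+2\}$.
\end{proof}

\section{Computing the Chromatic Number}
\label{sec:main}

We first isolate a condition under which coloring an AT-free graph is a matching problem. We then show that the problem is \NP-complete once the condition is dropped.

\subsection{Chromatic number of non-degenerate AT-free graphs}
\label{sec:matching}

A graph $G$ is \emph{degenerate} in the sense of this section if it has distinct non-adjacent vertices $x$ and $y$ such that some component of $G-N[x]$ is also a component of $G-N[y]$. Graphs with no independent set of size three are non-degenerate, and so are connected claw-free graphs.

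\begin{lemma}\label{lem:nest}
If $G$ is non-degenerate and $y$ separates $x$ from $z$, then $C(y,z)\cup\{y\}\subseteq C(x,y)$.
\end{lemma}

\begin{proof}
Let $R=C(y,z)$. Since $x$ lies in another component of $G-N[y]$, we have $x\notin R\cup N(R)$. As $R$ is not a component of $G-N[x]$, some vertex $s\in N(R)$ is non-adjacent to $x$. Because $N(R)\subseteq N(y)$, the set $R\cup\{s,y\}$ induces a connected subgraph of $G-N[x]$.
\end{proof}

The auxiliary graph in the next proof is Gallai's knotting graph of the complement of $G$, which K\"ohler~\cite{Kohler04} used to recognize AT-free graphs. The ordering of independent sets is in the spirit of the decomposition in~\cite{BroersmaKKM99}.

\begin{theorem}\label{thm:matching}
The {\sc Coloring} problem can be solved in $O(n^3)$ time on non-degenerate AT-free graphs.
\end{theorem}

\begin{proof}
Let $G$ be such a graph. For every vertex $y$, the graph $G-N[y]$ has at most two components. Otherwise take $x_1,x_2,x_3$ in three different components. By Lemma~\ref{lem:nest}, for each $i$ the other two vertices lie in $C(x_i,y)$, so we have an AT.

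Let $H$ be the graph whose vertices are the pairs $(x,R)$, where $x\in V(G)$ and $R$ is a component of $G-N[x]$. For each pair of distinct non-adjacent vertices $x,y$ of $G$, the graph $H$ has an edge between $(x,C(x,y))$ and $(y,C(y,x))$. It has at most $2n$ vertices, so we can construct it and find the size $\nu$ of a maximum matching in $O(n^3)$ time. We claim that $\chi(G)=n-\nu$.

A maximum matching of $H$ corresponds to a graph $F$ on $V(G)$ with $\nu$ edges, all of which are non-edges of $G$. Each vertex has degree at most two in $F$, and a vertex of degree two separates its two neighbors in $F$. Let $x_0x_1\ldots x_j$ with $j\geq1$ be a walk in $F$ that never immediately reverses an edge. By Lemma~\ref{lem:nest},
$$x_j\in C(x_{j-1},x_j)\subseteq\cdots\subseteq C(x_1,x_2)\subseteq C(x_0,x_1),$$
and so $x_j\notin N[x_0]$. Hence $F$ is a forest whose components are independent sets of $G$. This gives $\chi(G)\leq n-\nu$.

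For the opposite inequality we need the following claim.

\medskip
\noindent
{\bf Claim 1.} {\it Every independent set $S$ has an ordering $x_1,\ldots,x_t$ in which $x_i$ separates $x_{i-1}$ from $x_{i+1}$ for $1<i<t$.}

\begin{proof}[Proof of Claim~1]
We may assume that $t\geq3$. Choose distinct $x_1,y_0\in S$ so that $|C(x_1,y_0)|$ is maximum. If $x_1$ separated some $z\in S$ from $y_0$, then $C(z,x_1)$ would be larger by Lemma~\ref{lem:nest}. So $x_1$ separates no two vertices of $S$.

Let $y,z\in S\setminus\{x_1\}$ be distinct. Since $G$ is AT-free, one of them, say $y$, separates the other from $x_1$. Lemma~\ref{lem:nest} gives $C(y,x_1)\cup\{y\}\subseteq C(z,y)$. Therefore $C(z,y)=C(z,x_1)$ and $|C(y,x_1)|<|C(z,x_1)|$. Now order the vertices $v\in S\setminus\{x_1\}$ by increasing $|C(v,x_1)|$ as $x_2,\ldots,x_t$. For $2\leq i<j$, the vertex $x_i$ separates $x_1$ from $x_j$, and $x_i\in C(x_j,x_1)$. Thus $C(x_i,x_1)$ contains $x_{i-1}$ but not $x_{i+1}$.
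\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Order each class of an optimal coloring as in Claim~1. The pairs of consecutive vertices form a matching of $H$ of size $n-\chi(G)$. Hence $\nu\geq n-\chi(G)$.
\end{proof}

\subsection{Chromatic number of AT-free graphs covered by three cliques}
\label{sec:three}

If $(p,x,q)\in{\cal S}$, then $p$ and $x$ have the same non-neighbors below $p$, and this is how degeneracy enters our constructions. We reduce from the following problem.

\medskip
\indent {\sc 3-Dimensional Matching}\\
\indent {\it Instance:} Disjoint sets $A_1,A_2,A_3$ of size $r$, and a set ${\cal T}\subseteq A_1\times A_2\times A_3$.\\
\indent {\it Question:} Does ${\cal T}$ contain $r$ pairwise disjoint triples?

\medskip
\noindent
This problem is \NP-complete~\cite{GareyJ79}. Moreover, Petrank~\cite{Petrank94} proved that there are constants $\beta$ and $\delta>0$ with the following property. On instances where every element is in at most $\beta$ triples, it is \NP-hard to distinguish yes-instances from instances with at most $(1-\delta)r$ pairwise disjoint triples. Like the classical reduction to {\sc Partition into Triangles}~\cite{GareyJ79}, our reduction replaces each triple by a small gadget.

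\begin{theorem}\label{thm:three}
The {\sc Coloring} problem is \NP-complete on AT-free graphs whose vertex set is the union of three cliques. Moreover, there is a constant $\varepsilon>0$ such that approximating the chromatic number of these graphs within a factor $1+\varepsilon$ is \NP-hard.
\end{theorem}

\begin{proof}
Membership in \NP\ is clear. Let $(A_1,A_2,A_3,{\cal T})$ be an instance of {\sc 3-Dimensional Matching}, and let $t=|{\cal T}|$. The set $P$ consists of $A_1\cup A_2\cup A_3$ and three new elements $u_e,p_e,x_e$ for each $e\in{\cal T}$. We order it by the transitive closure of the relations
$$u_e\prec p_e,\qquad a\prec p_e,\qquad p_e\prec b,\qquad p_e\prec x_e\prec c\qquad\mbox{for }e=(a,b,c)\in{\cal T}.$$
The elements of $A_1$ are minimal and those of $A_2\cup A_3$ are maximal. Hence any two comparable elements lie together in one of the sets $V_e=\{u_e,p_e,x_e,a,b,c\}$. The elements below $x_e$ are $u_e,a,p_e$, the only element above $x_e$ is $c$, and the elements above $p_e$ are $x_e,b,c$. So the triples $(p_e,x_e,c)$ form a compatible set ${\cal S}$ of switches. By Lemma~\ref{lem:switch}, the graph $G=G(P,{\cal S})$ is AT-free.

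The non-edges of $G$ are the following pairs, for $e=(a,b,c)\in{\cal T}$:
\begin{itemize}
\item the eight pairs with one vertex in $\{u_e,a\}$ and the other in $\{p_e,x_e,b,c\}$;
\item the pairs $bp_e$, $p_ex_e$ and $x_ec$.
\end{itemize}
In particular, $V(G)$ is partitioned into the cliques
$$A_1\cup\{u_e\mid e\in{\cal T}\},\qquad A_2\cup\{x_e\mid e\in{\cal T}\},\qquad A_3\cup\{p_e\mid e\in{\cal T}\},$$
each of size $r+t$. Thus $\chi(G)\geq r+t$, and every color class has at most three vertices.

Suppose that $M\subseteq{\cal T}$ consists of $r$ disjoint triples. For $e=(a,b,c)\in M$ we take the color classes $\{u_e,p_e,b\}$ and $\{a,x_e,c\}$. For $e\notin M$ we take the class $\{u_e,p_e,x_e\}$. This shows that $\chi(G)=r+t$.

\medskip
\noindent
{\bf Claim 1.} {\it If $\chi(G)=r+t+d$, then ${\cal T}$ contains at least $r-6d$ pairwise disjoint triples.}

\begin{proof}[Proof of Claim~1]
Fix an optimal coloring. Call a class \emph{full} if it has three vertices, and let $D$ be the union of the other classes. The sum of $3-|X|$ over all classes $X$ is $3d$, so $|D|\leq 6d$.

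A full class meets each of the three cliques. Since $A_2$ is complete to $A_3$, it contains $p_e$ or $x_e$ for some $e=(a,b,c)$. The list of non-edges shows that the class then consists of one of the vertices $u_e,a$ together with one of the pairs $\{b,p_e\}$, $\{p_e,x_e\}$, $\{x_e,c\}$. In particular $e$ is unique, and we say that the class \emph{belongs} to $e$.

Call $e$ \emph{good} if none of $u_e,p_e,x_e$ is in $D$. In that case the classes of these three vertices belong to $e$. One possibility is that $\{u_e,p_e,x_e\}$ is a class, and then no other class belongs to $e$. Otherwise the class of $u_e$ contains exactly one of $p_e,x_e$, and the class of the other one contains $a$. These two classes then cover $a$, $b$ and $c$, and we call $e$ \emph{selected}. The selected triples are pairwise disjoint, because each full class belongs to only one triple.

Suppose that $a\in A_1$ is in no selected triple. Then either $a\in D$, or the class of $a$ belongs to a triple $e$ that contains $a$ and is not good. Map $a$ to itself in the first case, and to a vertex of $\{u_e,p_e,x_e\}\cap D$ in the second case. This is an injection into $D$, so at least $r-6d$ triples are selected.
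\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Claim~1 with $d=0$ completes the proof of \NP-completeness. For Petrank's instances we have $t\leq\beta r$. If at most $(1-\delta)r$ triples are pairwise disjoint, then $d\geq\delta r/6\geq \delta(r+t)/(6\beta+6)$. So the second statement holds for every $\varepsilon<\delta/(6\beta+6)$.
\end{proof}

AT-free graphs have chordality at most~$5$. A small change to the input removes the induced $5$-cycles as well.

\begin{corollary}\label{cor:chordality}
The {\sc Coloring} problem is \NP-complete on AT-free graphs that have chordality at most~$4$ and are covered by three cliques.
\end{corollary}

\begin{proof}
We first arrange that the bipartite incidence graph of elements and triples has no cycle of length at most~$10$. Let $H$ be the Heawood graph, which is cubic, bipartite, $3$-connected, and has girth~$6$. Fix a vertex $v$ of $H$ and a proper edge coloring with colors $1,2,3$. We replace each triple $e$ by a copy of $H-v$, as follows. Each edge of $H-v$ becomes a new element, placed in the set $A_i$ given by its color. The edge of color $i$ at $v$ stands for the element of $e$ in $A_i$. Each vertex of $H-v$ becomes the triple of its three edges in $H$.

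A solution must choose exactly one end of each edge of $H-v$, so it chooses one of the two sides of this connected bipartite graph. Each side covers all the new elements. One side also covers the three elements of $e$, and the other covers none of them. Hence the new instance is equivalent to the old one.

A cycle of the incidence graph that uses triples of only one copy corresponds to a cycle of $H$, so it has at least six triples. Any other cycle traverses some copy along a path of $H-v$ between two neighbors of $v$. That path has at least five vertices, so this cycle also has at least six triples.

Now construct $G$ as in Theorem~\ref{thm:three}, and suppose that it has an induced $5$-cycle. Its five vertices also induce a $5$-cycle in the complement of $G$. Assign to each edge of the latter cycle a triple $e$ such that both ends are in $V_e$. Going around the cycle, the assigned triple can change only at an element of $A_1\cup A_2\cup A_3$. If it ever changes, we obtain a closed walk of length at most $10$ in the incidence graph that passes each of its elements once, between two distinct triples. Such a walk contains a cycle, which is impossible. So all five vertices lie in one set $V_e$. But $G[V_e]$ is the disjoint union of an edge and a graph on four vertices, and has no $5$-cycle.
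\end{proof}

\section{Colorings with Few Colors}
\label{sec:param}

The reduction in Section~\ref{sec:three} uses as many as $n/3$ colors, so it says nothing about the exponent in the algorithm of Kratsch and M\"uller. In this section we give a second reduction, in which the number of colors is small. It passes through a variant of job interval selection (see~\cite{Spieksma99}).

A \emph{job} is a non-empty sequence of intervals $[a_1,b_1],\ldots,[a_m,b_m]$ of positive integers with $a_1\leq\cdots\leq a_m$ and $b_1\leq\cdots\leq b_m$. These intervals are the \emph{options} of the job, and $[a_1,b_m]$ is its \emph{window}. Throughout the section, numbers in the input are written in unary.

\medskip
\indent {\sc Interval Selection}\\
\indent {\it Instance:} Positive integers $h$ and $w$, and a family of jobs such that every integer\\
\hspace*{2.3cm} lies in the windows of at most $w$ jobs.\\
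\indent {\it Question:} Can we choose one option of each job so that every integer lies in at\\
\hspace*{2.3cm} most $h$ of the chosen options?

\medskip
\noindent
We show that this problem is hard even if $w=h+2$, and then express it as a coloring problem with $3w+h$ colors.

\subsection{Hardness of Interval Selection}
\label{sec:selection}

We need one more problem. In its definition, vectors are compared coordinatewise.

\medskip
\indent {\sc Counter Satisfaction}\\
\indent {\it Instance:} Positive integers $h,d$, and non-empty sets $Q_1,\ldots,Q_M\subseteq[1,h]\times[1,d]$.\\
\indent {\it Question:} Are there vectors $y^1\leq\cdots\leq y^M$ in $[1,d]^h$ such that for every $r$ there\\
\hspace*{2.3cm} is an $i$ with $(i,y^r_i)\in Q_r$?

\medskip
\noindent
This is a slight generalization of the counter machines of Bodlaender et al.~\cite{BodlaenderGNS24}. The repetition argument in the next proof is borrowed from Lokshtanov, Marx, and Saurabh~\cite{LokshtanovMS18}.

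\begin{lemma}\label{lem:counter}
The {\sc Counter Satisfaction} problem is \W[2]-hard and \XNLP-hard when parameterized by $h$. Unless the ETH fails, it cannot be solved in $f(h)\,N^{o(h)}$ time for any computable function $f$, where $N$ is the size of the input.
\end{lemma}

\begin{proof}
The {\sc Hitting Set} problem asks whether given non-empty sets $X_1,\ldots,X_m\subseteq[1,d]$ can all be intersected by a set of at most $h$ elements. It is \W[2]-hard when parameterized by $h$, and it has no $f(h)\,(d+m)^{o(h)}$-time algorithm unless the ETH fails~\cite{ChenHKX06,CyganFKLMPPS15}. Given an instance, let $Q_1,\ldots,Q_M$ be the list $[1,h]\times X_1,\ldots,[1,h]\times X_m$, repeated $hd$ times. A hitting set yields a solution in which all vectors are equal. Conversely, in any solution there are fewer than $hd$ indices $r$ with $y^r\neq y^{r+1}$, since each of them increases the sum of the coordinates. Hence the vector is constant during one of the repetitions, and its coordinates form a hitting set.

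A \emph{nondeterministic nondecreasing checking counter machine} has $h$ counters with values in $[0,d']$, where $d'\geq1$, and a sequence of checks $(i,j,a,b)$. The counters start at $0$. Before each check the machine may increase any of them, and it rejects if at the check counter $i$ has value $a$ and counter $j$ has value $b$. Deciding whether the machine can pass all checks is \XNLP-complete with parameter $h$~\cite{BodlaenderGNS24}. After shifting all values by one, this is the case of {\sc Counter Satisfaction} in which each set has the form $\{(i,v)\mid v\neq a\}\cup\{(j,v)\mid v\neq b\}$.
\end{proof}

\begin{lemma}\label{lem:selection}
An instance of {\sc Counter Satisfaction} can be transformed in polynomial time into an equivalent instance of {\sc Interval Selection} with the same $h$ and with $w=h+2$.
\end{lemma}

\begin{proof}
For $r\in[0,M+1]$, $i\in[1,h]$ and $v\in[1,d]$, let
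$$\tau(r,i,v)=2\big((rh+i-1)d+v\big).$$
We call $Z(r,i)=[\tau(r,i,1),\tau(r,i,d)]$ a \emph{zone}. The zones are pairwise disjoint and appear in the lexicographic order of the pairs $(r,i)$. We create two kinds of jobs.
\begin{itemize}
\item For $r\in[0,M]$ and $i\in[1,h]$, the \emph{counter job} $T(r,i)$ has one option for each $v\in[1,d]$, namely $[\tau(r,i,v)+1,\ \tau(r+1,i,v)-1]$. We call $v$ the \emph{value} of this option.
\item For $r\in[1,M]$, the \emph{test job} $R(r)$ has as options the one-point intervals $\{\tau(r,i,v)\}$ with $(i,v)\in Q_r$, in increasing order.
\end{itemize}
Two windows of counter jobs with the same index $i$ can meet only in a zone of the form $Z(r,i)$, and no three of them meet. Hence every integer is in at most $h+1$ windows of counter jobs. The windows of the test jobs are pairwise disjoint. So we can take $w=h+2$.

Suppose that $y^1,\ldots,y^M$ is a solution, and put $y^0=y^1$. For $T(r,i)$ choose the option of value $y^r_i$. For $R(r)$ pick $i$ with $(i,y^r_i)\in Q_r$, and choose the point $\tau(r,i,y^r_i)$. For fixed $i$, the chosen options of $T(0,i),\ldots,T(M,i)$ appear in this order without overlap. The point $\tau(r,i,y^r_i)$ lies strictly between the options of $T(r-1,i)$ and $T(r,i)$. Thus the chosen options split into $h$ families of pairwise disjoint intervals, as required.

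Conversely, consider a feasible choice of options, and let $z^r_i$ be the value chosen for $T(r,i)$. Fix $r\in[1,M]$ and $i\in[1,h]$. The zone $Z(r,i)$ is contained in every option of $T(r,j)$ for $j<i$, and in every option of $T(r-1,j)$ for $j>i$. These are $h-1$ jobs, so each integer of the zone is in at most one further chosen option. Within the zone, the option of $T(r-1,i)$ covers the integers smaller than $\tau(r,i,z^{r-1}_i)$, and the option of $T(r,i)$ covers the integers larger than $\tau(r,i,z^r_i)$. If $z^{r-1}_i>z^r_i$, then both cover $\tau(r,i,z^r_i)+1$, which is not allowed. Hence $z^{r-1}\leq z^r$.

Let $\tau(r,i,v)$ be the point chosen for $R(r)$. It is covered by neither of the two options just considered, so $z^{r-1}_i\leq v\leq z^r_i$. Obtain $y^r$ from $z^r$ by changing coordinate $i$ to $v$. Then $(i,y^r_i)\in Q_r$ and $z^{r-1}\leq y^r\leq z^r$. So $y^1,\ldots,y^M$ is a solution.
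\end{proof}

\subsection{From Interval Selection to AT-free graphs}
\label{sec:strips}

We represent each job by a strip that is stretched along its window. The strip occupies three colors throughout the window, and the place where it uses a fourth color selects an option.

\begin{lemma}\label{lem:graph}
Given an instance of {\sc Interval Selection}, one can construct in polynomial time an AT-free graph $G$ such that $\chi(G)\leq 3w+h$ if and only if the instance is a yes-instance.
\end{lemma}

\begin{proof}
Every vertex $v$ of $G$ will have an interval $I(v)=[a(v),b(v)]$. Consider a job $J$ with options $[a_1,b_1],\ldots,[a_m,b_m]$, and define
$$L_{2j-1}=[a_j,b_j]\quad(1\leq j\leq m),\qquad L_{2j}=[a_j,b_{j+1}]\quad(1\leq j<m).$$
The left and right ends of $L_1,\ldots,L_{2m-1}$ are non-decreasing, and the union of these intervals is the window of $J$. We create a copy $P_J$ of the partial order $P_\ell$ with $\ell=3(2m-1)$. All vertices in its blocks $B_{3j-2},B_{3j-1},B_{3j}$ receive the interval $L_j$. This assignment has the following property:
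\begin{itemize}
\item[($*$)] for any two consecutive blocks of $P_J$, some option of $J$ is contained in the intervals of both.
\end{itemize}

Let $T$ be the largest integer in any window. For $\theta\in[1,T]$, let $w_\theta\leq w$ be the number of jobs whose window contains $\theta$. We create a set $F_\theta$ of $3(w-w_\theta)$ vertices, each with interval $[\theta,\theta]$. We refer to the sets $P_J$ and $F_\theta$ as \emph{groups}, and let $P$ be their union.

For $u,v\in P$, put $u\prec v$ if $b(u)<a(v)$, or if $u$ and $v$ belong to the same group $P_J$ and $u$ precedes $v$ in the order of $P_J$. Let ${\cal S}$ consist of the triples $(p_s,x_s,q_s)$, $1<s<\ell$, of all the groups $P_J$.

\medskip
\noindent
{\bf Claim 1.} {\it The relation $\prec$ is a strict partial order that restricts to the given order on each $P_J$, and ${\cal S}$ is a compatible set of switches.}

\begin{proof}[Proof of Claim~1]
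The relation is irreflexive, and $u\prec v$ always implies $a(u)\leq a(v)$ and $b(u)\leq b(v)$. Let $u\prec v\prec z$. If $b(u)<a(v)$ or $b(v)<a(z)$, then $b(u)<a(z)$. Otherwise the three vertices are in one group $P_J$, and we use the transitivity of its order. So $\prec$ is transitive.

Suppose that $u,v\in P_J$ and $b(u)<a(v)$. By ($*$) and the monotonicity of the intervals, the block of $v$ comes at least two blocks after the block of $u$. Hence $u$ already precedes $v$ in the order of $P_J$.

The three vertices of a triple in ${\cal S}$ have the same interval. A vertex of another group is therefore below all three, above all three, or incomparable to all three. It follows that conditions (i)--(iii) extend from $P_J$ to $P$. Compatibility is inherited from the strips.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Let $G=G(P,{\cal S})$, which is AT-free by Lemma~\ref{lem:switch}. Each $P_J$ induces a strip and each $F_\theta$ is a clique. Two vertices from different groups are adjacent exactly when their intervals intersect.

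First suppose that $G$ has a coloring with $3w+h$ colors. By Lemma~\ref{lem:strip}\,b), each $P_J$ has two consecutive blocks with at least four colors. For the job $J$, choose an option that ($*$) provides for these two blocks. Fix $\theta\in[1,T]$, and for each job $J$ let $V_J=\{v\in P_J\mid\theta\in I(v)\}$. If $\theta$ is in the window of $J$, then $V_J$ contains three consecutive blocks, so it has at least three colors by Lemma~\ref{lem:strip}\,a). If $\theta$ is in the chosen option of $J$, then $V_J$ has at least four colors. The sets $V_J$ and the clique $F_\theta$ are pairwise complete to each other, so they share no color. If $\theta$ lies in $c$ chosen options, we obtain
$$3w_\theta+c+3(w-w_\theta)\leq 3w+h.$$
Hence $c\leq h$, and the choice is feasible.

Now suppose that we have a feasible choice of options. Take $w$ disjoint \emph{palettes} of three colors each, and $h$ \emph{extra} colors. Assign a palette to each job so that jobs with the same palette have disjoint windows. Assign an extra color to each job so that jobs with the same extra color have disjoint chosen options. If the $j$-th option of $J$ is chosen, then the vertex $q_{6j-4}$ of $P_J$ has this option as its interval. Give this vertex the extra color of $J$. Color the rest of $P_J$ with the palette of $J$, which is possible by Lemma~\ref{lem:strip}\,c). Finally, color $F_\theta$ with the $w-w_\theta$ palettes that are not assigned to a job whose window contains $\theta$. Each group is properly colored, and two vertices of the same color in different groups have disjoint intervals. Therefore $\chi(G)\leq 3w+h$.
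\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:param}
The {\sc Coloring} problem on AT-free graphs is \W[2]-hard and \XNLP-hard when parameterized by the number $k$ of colors. Unless the ETH fails, it cannot be solved in $f(k)\,n^{o(k)}$ time for any computable function $f$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:selection} and~\ref{lem:graph} transform an instance of {\sc Counter Satisfaction} with parameter $h$, in polynomial time, into an equivalent instance $(G,k)$ of {\sc Coloring}, where $G$ is AT-free and
$$k=3(h+2)+h=4h+6.$$
Both transformations also work in logarithmic space. Indeed, every option and every vertex is described by a constant number of polynomially bounded integers, and the output is computed from these by arithmetic, comparisons and counting. Since $k$ is linear in $h$, all the statements follow from Lemma~\ref{lem:counter}.
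\end{proof}

\section{Concluding Remarks}
\label{sec:conclusions}

In Section~\ref{sec:main}, we proved that {\sc Coloring} is \NP-complete on AT-free graphs, and that the chromatic number of these graphs cannot be approximated arbitrarily well unless ${\sf P}=\NP$. The gap that we obtain is a small constant. We do not know whether there is a constant-factor approximation algorithm on the whole class. The matching problem in the proof of Theorem~\ref{thm:matching} is a natural place to start.

In Section~\ref{sec:param}, we showed that under the ETH the optimal running time for coloring AT-free graphs with $k$ colors is $n^{\Theta(k)}$. We have not tried to optimize the constant in the exponent, and we have not shown membership in \XNLP. Unlike the graphs in Corollary~\ref{cor:chordality}, the graphs in that section contain many induced $5$-cycles, because every strip does. This leaves open whether {\sc Coloring} is fixed-parameter tractable on AT-free graphs of chordality at most~$4$.

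\begin{thebibliography}{99}

\bibitem{BodlaenderGNS24}
H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic space.
{\em Inform. and Comput.}, 300:105195, 2024. Preliminary version in FOCS 2021.

\bibitem{BroersmaKKM99}
H.~Broersma, T.~Kloks, D.~Kratsch, and H.~M\"uller.
Independent sets in asteroidal triple-free graphs.
{\em SIAM J. Discrete Math.}, 12:276--287, 1999. Preliminary version in ICALP 1997.

\bibitem{ChenHKX06}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
{\em J. Comput. System Sci.}, 72:1346--1367, 2006.

\bibitem{CorneilOS97}
D.~G. Corneil, S.~Olariu, and L.~Stewart.
Asteroidal triple-free graphs.
{\em SIAM J. Discrete Math.}, 10:399--430, 1997.

\bibitem{CyganFKLMPPS15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
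{\em Parameterized Algorithms}. Springer, 2015.

\bibitem{Fulkerson56}
D.~R. Fulkerson.
Note on Dilworth's decomposition theorem for partially ordered sets.
{\em Proc. Amer. Math. Soc.}, 7:701--702, 1956.

\bibitem{GareyJ79}
M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability}. Freeman, 1979.

\bibitem{GolovachHHP15}
P.~A. Golovach, P.~Heggernes, P.~van 't Hof, and C.~Paul.
Hadwiger number of graphs with small chordality.
arXiv:1406.3812, 2014.

\bibitem{Kohler04}
E.~K\"ohler.
Recognizing graphs without asteroidal triples.
{\em J. Discrete Algorithms}, 2:439--452, 2004.

\bibitem{KratschM12}
D.~Kratsch and H.~M\"uller.
Colouring AT-free graphs.
In {\em ESA 2012}, LNCS 7501, pages 707--718. Springer, 2012.

\bibitem{LekkerkerkerB62}
C.~G. Lekkerkerker and J.~Ch. Boland.
Representation of a finite graph by a set of intervals on the real line.
{\em Fund. Math.}, 51:45--64, 1962.

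\bibitem{LokshtanovMS18}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
{\em ACM Trans. Algorithms}, 14(2), Article 13, 2018.

\bibitem{Paulusma15}
D.~Paulusma.
Open problems on graph coloring for special graph classes.
In {\em WG 2015}, LNCS 9224, pages 16--30. Springer, 2016.

\bibitem{Petrank94}
E.~Petrank.
The hardness of approximation: gap location.
{\em Comput. Complexity}, 4:133--157, 1994.

\bibitem{Spieksma99}
F.~C.~R. Spieksma.
On the approximability of an interval scheduling problem.
{\em J. Sched.}, 2:215--227, 1999.

\bibitem{Stacho12}
J.~Stacho.
3-colouring AT-free graphs in polynomial time.
{\em Algorithmica}, 64:384--399, 2012.

\end{thebibliography}

\end{document}
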